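\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\halt{\mathsf{stop}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\RiSt}{RiSt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title[Undecidable properties of finite automata]{Level-transitivity, branchness and the congruence subgroup property are undecidable for finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a finite initial automaton acts transitively on all the levels of the tree. This answers a question of Grigorchuk, Nekrashevych and Sushchanskii. We determine exactly the alphabets and the groups of labels for which the problem is decidable. We also prove that it is undecidable whether an automaton group is fractal, is branch, is just-infinite or has the congruence subgroup property.
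\end{abstract}

\maketitle

\section{Introduction}

An invertible finite automaton over an alphabet $X$ with $d$ letters, together with an initial state, defines an automorphism of the rooted tree $T$ of words over $X$. An automorphism, or a group of automorphisms, is called level-transitive if it has a single orbit on the words of each length. For the action on the boundary of $T$, this is equivalent to minimality, to ergodicity and to unique ergodicity (see \cite[Section 6]{GNS}). For a single automorphism, it is also equivalent to being conjugate in $\Aut(T)$ to the adding machine.

In 2000, Grigorchuk, Nekrashevych and Sushchanskii asked for an algorithm deciding whether an initial automaton is level-transitive \cite[Problem 7.2.1]{GNS}. Steinberg found one in \cite{Steinberg} for the automata all of whose states permute the letters by powers of a fixed $d$-cycle, which includes the binary alphabet. For bounded automata, algorithms are provided by the work of Bondarenko, Bondarenko, Sidki and Zapata \cite{BBSZ} and of Bondarenko and W\"achter \cite{BondarenkoWachter}. Some neighboring problems are known to be undecidable. \v{S}uni\'c and Ventura proved this for the conjugacy problem in automaton groups \cite{SunicVentura}, and Gillibert \cite{Gillibert} and Bartholdi and Mitrofanov \cite{BartholdiMitrofanov} proved it for the order problem. For the order problem it is enough to run a machine along one orbit. For transitivity, the orbit carrying the computation has to be the whole level until the machine halts.

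Given $P\leq\Sym(X)$, we say that an automaton has labels in $P$ if each of its states permutes the letters by an element of $P$. The main theorem of this article is a dichotomy.

\begin{Theorem}
\label{theorem: one element}
Let $d=|X|\geq 2$ and $P\leq \Sym(X)$.
\begin{enumerate}
\item If the set of $d$-cycles in $P$ is a union of cosets of the commutator subgroup $P'$, then level-transitivity is decidable for initial automata with labels in $P$.
\item Otherwise it is undecidable. In fact, there is a fixed automaton with labels in $P$ for which the set of group words in the states that represent level-transitive automorphisms is $\Pi^0_1$-complete.
\end{enumerate}
\end{Theorem}

With a second generator, even Steinberg's case becomes undecidable.

\begin{Theorem}
\label{theorem: two elements}
Let $d\geq 2$ and let $\sigma$ be a $d$-cycle. It is undecidable whether two initial automata with labels in $\langle\sigma\rangle$ generate a level-transitive group.
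\end{Theorem}

\begin{Corollary}
\label{corollary: alphabets}
Let $d\geq2$ and $k\geq1$. The level-transitivity of the group generated by $k$ initial automata over $d$ letters is decidable if and only if $(d,k)=(2,1)$.
\end{Corollary}

In particular, the ergodicity of a finite-state isometry of $\ZZ_p$ is decidable for $p=2$ and for no other prime. The same list of problems also asks about the level-transitivity of the group generated by \emph{all} the states of an automaton. We do not settle that version. For such groups we prove instead that four other basic properties are undecidable.

\begin{Theorem}
\label{theorem: groups}
There is a computable sequence of invertible automata, over alphabets $X_n$, whose groups $G_n$ satisfy exactly one of the following:
\begin{enumerate}
\item $G_n$ is fractal, regular branch and just-infinite, and it has the congruence subgroup property;
\item $G_n$ is not fractal, is not isomorphic to a branch group, is not just-infinite and does not have the congruence subgroup property.
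\end{enumerate}
The set of $n$ for which (1) holds is not recursive. In both cases, the closure of $G_n$ is the infinite iterated wreath product of $\Alt(X_n)$.
\end{Theorem}

We know of no earlier undecidability result for these properties of automaton groups. In the positive direction, Bartholdi, Siegenthaler and Zalesskii showed in \cite{BSZ} how to describe the congruence kernel of a group that is already known to be regular branch. For quotients of general weakly branch groups, see the recent work of Petschick \cite{Petschick}.

A related argument is Radi's proof that $\IMG(z^2+i)$ does not have the congruence subgroup property \cite{Radi}. It uses the Reidemeister rewriting process to build a parity homomorphism $e$ on a subgroup of finite index, and then shows that $e$ yields an abelian quotient which is not detected on any level of the tree. Two features of this argument have counterparts here. The first is that the value of $e$ on a rewritten conjugate $tRt^{-1}$ involves a parity of the conjugator $t$ \cite[Section 5]{Radi}, whereas a character of the whole group forgets $t$. In \cite{Radi} this term vanishes, because all the relators are squares. Here a similar term records the outcome of a computation. The second, which we use for Theorem \ref{theorem: groups}, is the comparison of the characters of a subgroup with those of its congruence quotients. The proofs proceed as follows:

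\begin{enumerate}
\item We consider elements $W=au^{-1}su$, where $a$ and $s$ are states and $u$ is a long word. Going down one level replaces $W$ by the Reidemeister rewriting of $W^d$. We arrange that the result has the same form, with $u$ modified by prefix sums, by suffix sums or by the insertion of a letter.

\item We show that these three operations simulate a counter machine. Simulating counter machines by iterated sections of powers, with counters stored as exponents, is an idea of Bartholdi and Mitrofanov \cite{BartholdiMitrofanov}, who also use conjugates to control the sections.

\item We insert levels whose transitivity depends on a parity $\ell(u)$ of the conjugator, which says whether the machine is still running. This proves Theorems \ref{theorem: one element} and \ref{theorem: two elements}.

\item For Theorem \ref{theorem: groups}, we attach an automaton group to a presentation of a group $Q$. We combine the affine automata of Brunner and Sidki \cite{BrunnerSidki}, used for undecidability in \cite{SunicVentura}, with the groups of P.~M.~Neumann \cite{Neumann} and a fiber product in the manner of Mihailova \cite{Mihailova}. When $Q\neq1$, the second homology of $Q$ gives a homomorphism $e$ on a level stabilizer that no congruence quotient detects.
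\end{enumerate}

\subsection*{Organization}
Section \ref{section: preliminaries} fixes the notation. Section \ref{section: decidable} proves the decidable half of Theorem \ref{theorem: one element}. Sections \ref{section: rewriting}, \ref{section: machine} and \ref{section: tests} carry out steps (1), (2) and (3). The last two sections, which do not depend on Sections \ref{section: decidable}--\ref{section: tests}, carry out step (4): the groups $G_n$ are defined in Section \ref{section: the groups}, and Theorem \ref{theorem: groups} is proved in Section \ref{section: e}.

\section{Preliminaries}
\label{section: preliminaries}

\subsection{Automorphisms of rooted trees}

Let $X$ be an alphabet with $d\geq2$ letters, one of which is called $0$. The vertices of $T$ are the finite words over $X$, the $n$-th level is $X^n$, and the boundary $\partial T=X^\omega$ carries the uniform measure. All actions are on the right, so products are read from left to right.

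The \textit{section} $g|_v$ of $g\in\Aut(T)$ at a vertex $v$ is defined by $(vw)^g=v^gw^{g|_v}$. We have
$$(gh)|_v=g|_v\,h|_{v^g}\quad\text{and}\quad (g^{-1})|_{v^g}=(g|_v)^{-1}.$$
We denote by $\pi(g)$ the permutation induced by $g$ on $X$, and we write $g=(g|_x)_{x\in X}\,\pi(g)$. The permutations $\pi(g|_v)$ are the \textit{labels} of $g$. A permutation of $X$ is identified with the automorphism that changes only the first letter. We abbreviate
$$\delta(g)=(g,1,\dots,1)\quad\text{and}\quad\Delta(g)=(g,\dots,g),$$
where the first coordinate corresponds to the letter $0$.

\subsection{Automata}

An automorphism is \textit{finite-state} if it has finitely many sections. These are the automorphisms defined by invertible initial automata, and automata for their products and inverses can be computed. A group is \textit{self-similar} if it contains the sections of its elements. An \textit{automaton group} is the group generated by all the states of an invertible automaton. Equivalently, it is a self-similar group generated by finitely many finite-state automorphisms.

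The action of an automaton on a given level is computable. Hence the failure of level-transitivity is recursively enumerable; in other words, level-transitivity is a $\Pi^0_1$ property.

\subsection{Transitivity and rewriting}

For $H\leq\Aut(T)$, let $H^{(n)}$ be the group of sections at $0^n$ of the elements of $H$ that fix $0^n$. A self-similar group $H$ is \textit{fractal} if it is transitive on $X$ and $H^{(1)}=H$.

A group $H$ is transitive on $X^{n+m}$ if and only if it is transitive on $X^n$ and $H^{(n)}$ is transitive on $X^m$. We write $H\rightsquigarrow K$ if, for some $n\geq1$, the group $H$ is transitive on $X^n$ and $H^{(n)}=K$. The following is then immediate.

\begin{Lemma}
\label{lemma: chain}
If there is an infinite chain $H\rightsquigarrow H_1\rightsquigarrow H_2\rightsquigarrow\cdots$, then $H$ is level-transitive. If there is a finite chain from $H$ to a group that is not level-transitive, then $H$ is not level-transitive.
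\end{Lemma}

If $\pi(g)$ is a $d$-cycle, we define the \textit{rewriting} of $g$ as
$$\tau(g):=g^d|_0=g|_{x_0}\,g|_{x_1}\cdots g|_{x_{d-1}},\qquad x_i=0^{g^i}.$$

\begin{Lemma}
\label{lemma: Schreier}
Suppose that $\pi(g)$ is a $d$-cycle and that $b=\delta(b')$. Then $\langle g\rangle\rightsquigarrow\langle\tau(g)\rangle$ and $\langle g,b\rangle\rightsquigarrow\langle\tau(g),b'\rangle$.
\end{Lemma}

\begin{proof}
The stabilizer of $0$ in $\langle g\rangle$ is $\langle g^d\rangle$. By Schreier's lemma, its stabilizer in $\langle g,b\rangle$ is generated by $g^d$ and the elements $g^ibg^{-i}$ with $0\leq i<d$. The section of $g^ibg^{-i}$ at $0$ is $b'$ if $i=0$. Otherwise it is a conjugate of $b|_{x_i}=1$.
\end{proof}

\subsection{Branch groups and the congruence subgroup property}

For $G\leq\Aut(T)$, let $\St_G(n)$ be the kernel of the action on $X^n$. Let $\RiSt_G(n)$ be the subgroup generated by the elements of $G$ supported below a single vertex of level $n$. A level-transitive group $G$ is \textit{branch} if all the subgroups $\RiSt_G(n)$ have finite index. A level-transitive self-similar group is \textit{regular branch} if it has a subgroup $K$ of finite index containing the geometric product $K\times\dots\times K$ of $d$ copies of $K$.

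The group $G$ has the \textit{congruence subgroup property} if each subgroup of finite index contains some $\St_G(n)$. An infinite group is \textit{just-infinite} if all its proper quotients are finite.

\begin{Lemma}[{see the proof of \cite[Theorem 4]{Grigorchuk}}]
\label{lemma: normal subgroups}
Every non-trivial normal subgroup of a branch group $G$ contains the commutator subgroup of $\RiSt_G(n)$ for some $n$. In particular, the proper quotients of $G$ are virtually abelian.
\end{Lemma}

\section{The decidable case}
\label{section: decidable}

The argument in this section is Steinberg's \cite{Steinberg}, applied to the abelianization of $P$.

\begin{proof}[Proof of Theorem \ref{theorem: one element}(1)]
Let $\chi:P\to P/P'$ be the quotient map, with $P/P'$ written additively, and let $Z$ be the image of the set of $d$-cycles. By hypothesis, $\rho\in P$ is a $d$-cycle if and only if $\chi(\rho)\in Z$. For a state $g$ of the given automaton, put
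$$\chi_n(g)=\sum_{v\in X^n}\chi(\pi(g|_v)).$$

Suppose that $g$ is transitive on $X^n$. Then it is transitive on $X^{n+1}$ if and only if $\pi(g^{d^n}|_{0^n})$ is a $d$-cycle. This permutation is the product, in some order, of all the labels of $g$ on level $n$. Therefore $g$ is level-transitive if and only if $\chi_n(g)\in Z$ for all $n\geq0$.

Since $\chi_{n+1}(g)=\sum_{x\in X}\chi_n(g|_x)$, the function $\chi_n$ on the set of states determines $\chi_{n+1}$. There are finitely many such functions, so it suffices to compute them until one repeats.
\end{proof}

\section{The rewriting of a conjugate}
\label{section: rewriting}

Until the end of Section \ref{section: tests}, we take $X=\ZZ/d\ZZ$ and $\sigma:x\mapsto x+1$.

\begin{Lemma}
\label{lemma: conjugate}
Let $a,s,u\in\Aut(T)$ and $W=au^{-1}su$. In each of the following cases $\pi(W)=\sigma$.
\begin{enumerate}
\item If $a=\delta(a')\sigma$ and $s=\delta(s')$, then $\tau(W)=a'\,(u|_0)^{-1}\,s'\,u|_0$.
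\item If $a=\delta(a')$, $\pi(s)=\sigma$ and $\pi(u)\in\langle\sigma\rangle$, then $\tau(W)=a'\,(u|_y)^{-1}\,(s^d|_y)\,u|_y$, where $y$ is the letter with $y^u=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $r$ fixes the first level, then for every letter $y$ we have
\begin{equation}
\label{equation: conjugate}
(u^{-1}ru)|_{y^u}=(u|_y)^{-1}\,r|_y\,u|_y.
\end{equation}
Put $h=u^{-1}su$. In case (1), $h$ fixes the first level, so $\pi(W)=\sigma$ and $\tau(W)=\prod_{x=0}^{d-1}a|_x\,h|_{x+1}$. The first factor is $a'$. By \eqref{equation: conjugate}, the only other factor that can be non-trivial is $(u|_0)^{-1}s'u|_0$.

In case (2), $\pi(W)=\pi(h)=\sigma$, and $\tau(W)=\prod_{x=0}^{d-1}a|_x\,h|_x=a'\cdot h^d|_0$. Now apply \eqref{equation: conjugate} with $r=s^d$.
\end{proof}

Thus, although the orbit of $W$ visits every letter, just one section of $u$ survives. In case (1) this section is selected at the left end of $u$, and in case (2) at the right end.

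Let $C$ be a finite set, whose elements we call \textit{cells}, with a distinguished element $\square$. Given functions $\mu:C\to X$ and $f:C\times X\to C$, we consider the following \textit{operations} on words $u=c_1\cdots c_m$ over $C$:
\begin{itemize}
\item the \textit{forward sweep} replaces each $c_i$ by $f\big(c_i,\sum_{j<i}\mu(c_j)\big)$;
\item the \textit{backward sweep} replaces each $c_i$ by $f\big(c_i,\sum_{j>i}\mu(c_j)\big)$;
\item the \textit{insertion} replaces $u$ by $\square u$.
\end{itemize}

A \textit{family} consists of automorphisms $a$, $s$, $b$ and one automorphism for each cell $c$, which we also denote by $c$. In a family, a word $u$ over $C$ stands for the corresponding product, and we put
$$W(u)=au^{-1}su.$$
Given a family $a',s',b',(c')_{c\in C}$, we write $u'$ and $W'(u)$ for these elements. To each operation we associate a recursion that defines a new family in terms of the primed one.

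For the forward sweep, let
$$a=\delta(a')\sigma,\quad s=\delta(s'),\quad b=\delta(b'),\quad c=\big(f(c,x)'\big)_{x\in X}\,\sigma^{\mu(c)}.$$

For the backward sweep, let
$$a=\delta(a'),\quad s=\delta(s')\sigma,\quad b=\delta(b'),\quad c=\big(f(c,x-\mu(c))'\big)_{x\in X}\,\sigma^{-\mu(c)}.$$

The insertion uses two levels and some auxiliary elements:
\begin{align*}
a&=\delta(a^*),& b&=\delta(b^*),& c&=\Delta(c^*),\\
a^*&=\delta(a'),& b^*&=\delta(b'),& c^*&=\Delta(c'),\\
s&=(p_1,p_2,1,\dots,1)\sigma,& p_1&=((\square')^{-1},s',1,\dots,1)\sigma,& p_2&=\delta(\square').
\end{align*}

\begin{Proposition}
\label{proposition: operations}
If an operation transforms $u$ into $v$, then for the associated recursion we have
$$\langle W(u)\rangle\rightsquigarrow\langle W'(v)\rangle\quad\text{and}\quad\langle W(u),b\rangle\rightsquigarrow\langle W'(v),b'\rangle.$$
\end{Proposition}

\begin{proof}
By Lemma \ref{lemma: Schreier}, it suffices to show that $\tau(W(u))=W'(v)$ for the sweeps and that $\tau(\tau(W(u)))=W'(v)$ for the insertion. Lemma \ref{lemma: conjugate} will show at the same time that these rewritings are defined.

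For the forward sweep, the product $c_1\cdots c_{i-1}$ sends $0$ to $\sum_{j<i}\mu(c_j)$. Hence $u|_0=v'$, and Lemma \ref{lemma: conjugate}(1) applies.

For the backward sweep, the letter with $y^u=0$ is $y=\sum_j\mu(c_j)$. The product $c_1\cdots c_{i-1}$ sends $y$ to $\sum_{j\geq i}\mu(c_j)$, where the section of $c_i$ is $f(c_i,\sum_{j>i}\mu(c_j))'$. Hence $u|_y=v'$. As $s^d=\Delta(s')$, Lemma \ref{lemma: conjugate}(2) gives the claim.

For the insertion we have $y=0$ and $s^d|_0=p_1p_2$, so Lemma \ref{lemma: conjugate}(2) gives
$$\tau(W(u))=a^*(u^*)^{-1}(p_1p_2)u^*.$$
Now $\pi(p_1p_2)=\sigma$, and
$$(p_1p_2)^d|_0=\prod_{x=0}^{d-1}p_1|_x\,p_2|_{x+1}=(\square')^{-1}s'\square'.$$
A second application of Lemma \ref{lemma: conjugate}(2) gives $a'(u')^{-1}(\square')^{-1}s'\square'u'=W'(\square u)$.
\end{proof}

\section{Simulation of a counter machine}
\label{section: machine}

A sweep counts only modulo $d$, so it cannot test directly whether a counter is zero. We use a model of computation adapted to this restriction.

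A \textit{$d$-machine} has a finite set $I$ of registers, which hold non-negative integers, and a finite set $\Sigma$ of control states, including a halting state $\halt$. In a state $q\neq\halt$, the machine first executes an assignment, depending on $q$, of one of the forms
$$r:=r+1,\qquad r:=0,\qquad r:=\tilde r,\qquad r:=\lceil r/d\rceil\qquad(r,\tilde r\in I).$$
It then moves to one of two prescribed states, according to whether or not $d$ divides a prescribed register $r_q$. The assignment may be $r:=r$, and the two states may coincide.

\begin{Lemma}
\label{lemma: d-machine}
There is a $d$-machine whose set of non-halting configurations is $\Pi^0_1$-complete.
\end{Lemma}

\begin{proof}
There is a counter machine with this property, whose instructions increment a counter, test it for zero, or decrement it when it is positive \cite{Minsky}. For $r\geq1$, let $\nu(r)$ be the largest $m$ such that $d^m$ divides $r$. We store a counter with value $m$ in a register $r\geq1$ with $\nu(r)=m$.

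The counter is zero if and only if $d\nmid r$, and a positive counter is decremented by $r:=\lceil r/d\rceil$. To increment it, we use three auxiliary registers $y,y_1,r_1$:
\begin{enumerate}
\item Set $y:=0$.
\item Set $y:=y+1$, then $y_1:=y$ and $r_1:=r$.
\item While $d$ divides both $y_1$ and $r_1$, divide both by $d$.
\item If $d\nmid y_1$, return to (2). Otherwise set $r:=y$.
\end{enumerate}
The loop in (3) terminates because $y_1,r_1\geq1$. After it, $d$ divides $y_1$ if and only if $\nu(y)>\nu(r)$. So the procedure replaces $r$ by $d^{\nu(r)+1}$.
\end{proof}

Fix such a machine. The set of cells will be
$$C=\Sigma\sqcup\big(2^I\times\{0,1\}^2\big).$$
A cell of the second kind is a \textit{data cell}. It consists of a set of registers and two bits, called \textit{new} and \textit{active}. The cell $\square$ has the empty set of registers, and it is new and not active.

Let $U$ be the set of words $c_1\cdots c_mq$, where $q\in\Sigma$ and the $c_i$ are data cells with both bits off. Such a word encodes the configuration with state $q$ in which the value of a register $r$ is the number of cells containing $r$. Every configuration is encoded by some word, which can be computed.

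\begin{Proposition}
\label{proposition: simulation}
There is a composition $\Phi$ of sweeps and insertions such that $\Phi(U)\subseteq U$ and the following holds for all $u\in U$. If $u$ ends with $\halt$, so does $\Phi(u)$. Otherwise, the configuration encoded by $\Phi(u)$ is obtained from the one encoded by $u$ by at least one step of the machine.
\end{Proposition}

\begin{proof}
Let $q\neq\halt$, and let $r$ be the register on the left-hand side of its assignment. We define a round of four operations. Cells that are not mentioned remain unchanged.
\begin{enumerate}
\item Apply the insertion.
\item Apply a backward sweep in which $\mu$ is the indicator function of the cell $q$. A data cell becomes active if it receives the sum $1$.
\item Apply a forward sweep in which $\mu$ is the indicator function of the data cells containing $r$. The active cells execute the assignment, as follows.
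\begin{itemize}
\item For $r:=r+1$, the new cell adds $r$ to its set.
\item For $r:=0$, every cell removes $r$.
\item For $r:=\tilde r$, a cell contains $r$ afterwards if and only if it contained $\tilde r$.
\item For $r:=\lceil r/d\rceil$, a cell removes $r$ unless it receives the sum $0$.
\end{itemize}
In the same sweep, all the data cells switch both bits off.
\item Apply a forward sweep in which $\mu$ is the indicator function of the data cells containing $r_q$. The last cell receives the value of $r_q$ modulo $d$. If this cell is $q$, it is replaced by the appropriate next state.
\end{enumerate}

The round maps $U$ to $U$. In (2), all the data cells become active if the last cell is $q$, and none does otherwise. Therefore the round performs one step of the machine if the current state is $q$, and it preserves the encoded configuration otherwise. Let $\Phi$ be the composition of the rounds of all the states $q\neq\halt$, in any fixed order.
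\end{proof}

Let $\ell(u)$ be the number of letters of $u$ that belong to $\Sigma\setminus\{\halt\}$. For $u\in U$, we have $\ell(u)=0$ if $u$ ends with $\halt$, and $\ell(u)=1$ otherwise. By Lemma \ref{lemma: d-machine} and Proposition \ref{proposition: simulation}, the set
$$U_\infty=\{u\in U:\ \ell(\Phi^k(u))=1\text{ for all }k\geq1\}$$
is $\Pi^0_1$-complete.

\section{Reading the parity of the conjugator}
\label{section: tests}

The recursions of Section \ref{section: rewriting} are transitive whatever the word $u$ is. We now give two recursions, which we call tests, whose transitivity depends on $\ell(u)$.

\subsection{The test for one element}

Suppose that the set of $d$-cycles in $P$ is not a union of cosets of $P'$. Then this set is not closed under right multiplication by commutators. After renaming the letters, we may assume that $\sigma\in P$ and that there are $\alpha,\beta\in P$ such that $\sigma\alpha^{-1}\beta^{-1}\alpha\beta$ is not a $d$-cycle. Define
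$$a=\delta(a')\sigma\alpha^{-1},\quad s=\delta(s')\alpha,\quad b=\delta(b'),\quad
c=\begin{cases}\Delta(c')\beta&\text{if }c=\halt,\\ \Delta(c')&\text{otherwise.}\end{cases}$$

\begin{Lemma}
\label{lemma: first test}
Let $u\in U$. If $\ell(u)=1$, then $\langle W(u)\rangle\rightsquigarrow\langle W'(u)\rangle$. If $\ell(u)=0$, then $W(u)$ is not transitive on $X$.
\end{Lemma}

\begin{proof}
If $\ell(u)=1$, then $u=\Delta(u')$, so $u^{-1}su=\delta((u')^{-1}s'u')\alpha$ and $\pi(W(u))=\sigma$. The product $\tau(W(u))$ contains each first-level section of $a$ and of $u^{-1}su$ exactly once, and it begins with $a|_0=a'$. So it equals $W'(u)$.

If $\ell(u)=0$, then $\pi(u)=\beta$ and $\pi(W(u))=\sigma\alpha^{-1}\beta^{-1}\alpha\beta$.
\end{proof}

\subsection{The test for two elements}

This test occupies three levels. For $x,y,z\in X$ and a word $w$, define
\begin{align*}
(x,y,z,w)^a&=(x,\,y,\,z+xy,\,w^{a'}),\\
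(x,y,z,w)^s&=(x,\,y,\,z-xy,\,w^{s'}),\\
(x,y,z,w)^c&=(x,\,y+\ell(c),\,z,\,w^{c'}),
\end{align*}
where $xy$ is the product in $\ZZ/d\ZZ$. The element $b$ acts on $X^2$ as the adding machine: it adds $1$ to $x$, and it adds $1$ to $y$ when $x=d-1$. Its section at $(d-1,d-1)$ is $\Delta(b')$, and its other sections on the second level are trivial. All the labels on these three levels belong to $\langle\sigma\rangle$.

\begin{Lemma}
\label{lemma: second test}
Let $u\in U$ and $H=\langle W(u),b\rangle$. If $\ell(u)=1$, then $H\rightsquigarrow\langle W'(u),b'\rangle$. If $\ell(u)=0$, then $H$ is not transitive on $X^3$.
\end{Lemma}

\begin{proof}
The element $W(u)$ fixes the second level. It adds to the third letter the amount
$$xy-x(y-\ell(u))=\ell(u)x,$$
so that $W(u)|_{(x,y)}=\Delta(W'(u))\sigma^{\ell(u)x}$.

The element $b$ is a cycle of length $d^2$ on $X^2$. Hence the stabilizer of $(0,0)$ in $H$ is generated by $b^{d^2}$ and the elements $b^iW(u)b^{-i}$ with $0\leq i<d^2$. We have $b^i|_{(0,0)}=1$ for these values of $i$, and $b^{d^2}|_{(0,0)}=\Delta(b')$. Therefore
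$$H^{(2)}=\big\langle\Delta(b'),\ \Delta(W'(u))\sigma^{\ell(u)x}:x\in X\big\rangle.$$
If $\ell(u)=0$, this group fixes the first level. If $\ell(u)=1$, the values $x=0$ and $x=1$ show that it is the direct product of $\Delta(\langle W'(u),b'\rangle)$ and $\langle\sigma\rangle$. In that case $H$ is transitive on $X^3$ and $H^{(3)}=\langle W'(u),b'\rangle$.
\end{proof}

The quantity $\ell(u)x$ is the counterpart of the term involving the conjugator in \cite[Section 5]{Radi}.

\subsection{Proof of the undecidability of level-transitivity}

\begin{proof}[Proof of Theorem \ref{theorem: one element}(2) and Theorem \ref{theorem: two elements}]
List the operations that make up $\Phi$ in the order in which they are applied, and add one test at the end. Index this list by $j\in\ZZ/L\ZZ$, starting at $0$. For each $j$, take a family of symbols $a_j,s_j,b_j,(c_j)_{c\in C}$. Impose on it the $j$-th recursion, with the family $j+1$ as the primed family.

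We include among the symbols the finitely many intermediate sections of the insertions and of the second test. Then every first-level section of a symbol is a symbol, the inverse of a symbol, or $1$. So the symbols, their inverses and $1$ are the states of a finite invertible automaton. Its labels lie in $P$ if we use the first test, and in $\langle\sigma\rangle$ if we use the second one.

For $u\in U$, let $W_0(u)$ be the element $W(u)$ of the family $0$. Put $H(u)=\langle W_0(u)\rangle$ for the first test, and $H(u)=\langle W_0(u),b_0\rangle$ for the second. Proposition \ref{proposition: operations} and Lemmas \ref{lemma: first test} and \ref{lemma: second test} give the following alternative:
\begin{itemize}
\item if $\ell(\Phi(u))=1$, then $H(u)\rightsquigarrow H(\Phi(u))$;
\item if $\ell(\Phi(u))=0$, then $H(u)$ is not level-transitive.
\end{itemize}
By Lemma \ref{lemma: chain}, the group $H(u)$ is level-transitive if and only if $u\in U_\infty$. This set is $\Pi^0_1$-complete, and an initial automaton for $W_0(u)$ can be computed from $u$.
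\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary: alphabets}]
The group $\Sym(2)$ is abelian, so Theorem \ref{theorem: one element}(1) covers $(d,k)=(2,1)$. If $d\geq3$, both cosets of $\Sym(d)'=\Alt(d)$ contain a permutation with a fixed point, so Theorem \ref{theorem: one element}(2) covers $k=1$. For $k\geq2$, add $k-2$ trivial generators to those in Theorem \ref{theorem: two elements}.
\end{proof}

\section{The groups \texorpdfstring{$G_n$}{Gn}}
\label{section: the groups}

\subsection{A sequence of presentations}

We use the following form of the unsolvability of the triviality problem.

\begin{Theorem}[{Collins and Miller \cite{CollinsMiller}; see also \cite{BridsonWilton}}]
\label{theorem: Collins Miller}
There is a computable sequence of finite presentations of perfect groups $L_n$, each with more relators than generators, such that the set $\{n:L_n=1\}$ is not recursive and the presentation is aspherical whenever $L_n\neq1$.
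\end{Theorem}

If $L_n\neq1$, then $L_n$ is torsion-free, and the Euler characteristic shows that $H_2(L_n;\QQ)\neq0$. We need quotients of perfect linear groups with similar properties.

\begin{Proposition}
\label{proposition: presentations}
From $n$ one can compute generators of a perfect, finitely generated, virtually free group $\Gamma\leq\GL_m(\ZZ)$ and a finite set $R_0\subseteq\Gamma$, with normal closure $N$, such that $Q=\Gamma/N$ satisfies the following.
\begin{enumerate}
\item If $L_n=1$, then $Q=1$.
\item If $L_n\neq1$, then $Q$ contains $\SL_7(\ZZ)$, and there is a non-zero homomorphism $\chi:N\to\QQ$ which is invariant under conjugation by $\Gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $x_1,\dots,x_k$ be the generators of $L_n$. Put $L=L_n^k$ and $x=(x_1,\dots,x_k)\in L$. In the wreath product $V=L^5\rtimes\Alt(5)$, the diagonal element $\bar x=(x,\dots,x)$ commutes with $\Alt(5)$.

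Define $Q$ from the free product $V*\SL_7(\ZZ)$ by two identifications. We identify $\bar x$ with the elementary matrix $e_{67}$, and we identify $\Alt(5)$ with the even permutation matrices on the first five coordinates. A finite presentation of $Q$ can be computed from $n$.

The matrix $e_{67}$ normally generates $\SL_7(\ZZ)$. So, if $L_n=1$, then $\SL_7(\ZZ)$ has trivial image in $Q$, hence so does $V=\Alt(5)$, and $Q=1$.

If $L_n\neq1$, then $x$ has infinite order, and $Q$ is the amalgamated product of $V$ and $\SL_7(\ZZ)$ over $\ZZ\times\Alt(5)$. Since $H_2(\ZZ\times\Alt(5);\QQ)=0$, the Mayer--Vietoris sequence embeds $H_2(V;\QQ)$ in $H_2(Q;\QQ)$. Since $L$ is perfect,
$$H_2(V;\QQ)\simeq\big(H_2(L;\QQ)^5\big)_{\Alt(5)}\simeq H_2(L;\QQ)\neq0.$$

In both cases, $Q$ is normally generated by the image of $\Alt(5)$. Indeed, the quotient of $V$ by the normal closure of $\Alt(5)$ is $L/L'=1$, and killing $\bar x$ kills $\SL_7(\ZZ)$. By enumerating the consequences of the relators, we find expressions for the generators of $Q$ as products of elements of finitely many conjugates of $\Alt(5)$. This gives an epimorphism onto $Q$ from a free product $\Gamma$ of finitely many copies of $\Alt(5)$. Tietze transformations then give a finite set $R_0$ that normally generates its kernel $N$.

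The map $\Gamma\to\Alt(5)$ which is the identity on each factor has a free kernel of finite rank. Embedding this kernel in $\SL_2(\ZZ)$ and inducing, we obtain an explicit faithful representation $\Gamma\to\GL_m(\ZZ)$.

Finally, $H_2(\Gamma;\QQ)=0$, so the five-term exact sequence embeds $H_2(Q;\QQ)$ in $(N/[N,\Gamma])\otimes\QQ$. This provides $\chi$ when $L_n\neq1$.
\end{proof}

\subsection{The automata}

The group $\Gamma\times\SL_3(\ZZ)$ acts faithfully on $\ZZ^{3m}=\ZZ^m\otimes\ZZ^3$. Let
$$A=\ZZ^{3m}\rtimes(\Gamma\times\SL_3(\ZZ)),$$
and let $\lambda:A\to\Gamma$ be the projection. The group $A$ is finitely generated. It is perfect, because $\Gamma$ and $\SL_3(\ZZ)$ are perfect and $\SL_3(\ZZ)$ has no non-zero coinvariants on $\ZZ^3$. Let $R$ be the union of $R_0$ and a finite generating set of $\ker\lambda=\ZZ^{3m}\rtimes\SL_3(\ZZ)$. The normal closure of $R$ in $A$ is $\lambda^{-1}(N)$.

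Let $X=X_n=\{0,\dots,4\}^{3m}$, and identify $\partial T$ with $\ZZ_5^{3m}$ by means of expansions in base $5$. As in \cite{BrunnerSidki}, the affine action embeds $A$ in $\Aut(T)$. The section of $\xi\mapsto\xi M+t$ at a letter $x$ is $\xi\mapsto\xi M+t'$, where $xM+t=y+5t'$ with $y\in X$. Thus $\|t'\|\leq(\|t\|+C_M)/5$ for a constant $C_M$. It follows that $A$ is self-similar, that its elements are finite-state, and that
\begin{equation}
\label{equation: linear part}
\lambda(g|_v)=\lambda(g)\quad\text{for all }g\in A\text{ and }v\in T.
\end{equation}
Since $A$ is perfect and self-similar, all its labels are even permutations.

From now on, $0,1,2$ denote three distinct letters of $X$, which we list first. Define homomorphisms $D,E:\Aut(T)\to\Aut(T)$ by the recursions
$$D(g)=(D(g),g,1,\dots,1)\quad\text{and}\quad E(g)=(E(g),g,g,\dots,g).$$
Both preserve the property of being finite-state, and
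\begin{equation}
\label{equation: E and D}
E(g)^{-1}D(h)E(g)=D(g^{-1}hg).
\end{equation}
We put
$$H=\big\langle A,\ \Alt(X),\ D(\Alt(X)),\ D(R),\ E(A)\big\rangle\quad\text{and}\quad G=G_n=\langle H,\delta(A)\rangle.$$

Both groups are finitely generated by finite-state automorphisms with even labels. The first-level sections of the generators of $G$ belong to $H$. Consequently both groups are self-similar and
\begin{equation}
\label{equation: sections in H}
G\leq H\wr\Alt(X).
\end{equation}
An automaton generating $G$ is computed from $n$ by listing the sections of the generators.

The next lemma is the commutator argument used in \cite{Neumann}.

\begin{Lemma}
\label{lemma: Neumann}
Let $B\leq\Aut(T)$ be perfect, and let $M$ be a group containing $\Alt(X)$ and $D(B)$. Then $M$ contains $\delta(B)$ and $\delta(D(B))$.
\end{Lemma}

\begin{proof}
Let $g,h\in B$. Conjugating $D(h)$ by an even permutation that fixes $0$ and sends $1$ to $2$, we obtain $(D(h),1,h,1,\dots,1)\in M$. Its commutator with $D(g)$ is $\delta(D([h,g]))$. As $B$ is perfect, $\delta(D(B))\leq M$. Then $M$ contains $D(g)\delta(D(g))^{-1}=(1,g,1,\dots,1)$, which is conjugate to $\delta(g)$ under $\Alt(X)$.
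\end{proof}

\begin{Proposition}
\label{proposition: closure}
For all $k$, the quotient $G/\St_G(k)$ is the $k$-fold iterated wreath product of $\Alt(X)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lemma: Neumann}, the subgroup $M=\langle\Alt(X),D(\Alt(X))\rangle$ of $G$ contains $M\wr\Alt(X)$. By induction, it contains the $k$-fold iterated wreath product of $\Alt(X)$. The quotient cannot be larger, since all the labels of $G$ are even.
\end{proof}

\begin{Proposition}
\label{proposition: trivial case}
If $Q=1$, then $G$ is fractal, regular branch and just-infinite, and it has the congruence subgroup property.
\end{Proposition}

\begin{proof}
In this case $R$ normally generates $A$, so $D(A)\leq H$ by \eqref{equation: E and D}. The group $B=\langle A,\Alt(X)\rangle$ is perfect and $H=\langle B,D(B),E(A)\rangle$, so $H$ is perfect as well.

By Lemma \ref{lemma: Neumann}, $H$ contains $\delta(B)$ and $\delta(D(B))$. In particular $G=H$. Moreover, for $g\in A$, the element $(1,g,\dots,g)$ belongs to $H$, and hence so does
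$$\delta(E(g))=E(g)\,(1,g,\dots,g)^{-1}.$$
Thus $\delta(G)\leq G$. Together with \eqref{equation: sections in H}, this gives $G=G\wr\Alt(X)$. So $G$ is fractal and regular branch over itself.

It also follows that $\RiSt_G(k)=\St_G(k)$ is a direct power of $G$, which is perfect. By Lemma \ref{lemma: normal subgroups}, every non-trivial normal subgroup of $G$ contains a level stabilizer. This proves the last two assertions.
\end{proof}

\section{The homomorphism \texorpdfstring{$e$}{e} and the congruence subgroup property}
\label{section: e}

It remains to treat the case $Q\neq1$. By Proposition \ref{proposition: closure}, it cannot be recognized on the finite levels, so we look at the sections along infinite rays.

We say that $\xi\in\partial T$ is \textit{regular} for $g\in G$ if $g|_v\in A$ for some prefix $v$ of $\xi$. In this case we put $\lambda(g,\xi)=\lambda(g|_v)\in\Gamma$. By \eqref{equation: linear part}, this does not depend on the choice of $v$.

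\begin{Lemma}
\label{lemma: cocycle}
Let $g,h\in G$.
\begin{enumerate}
\item All but finitely many points are regular for $g$. On the regular points, the function $\lambda(g,\cdot)$ is locally constant and takes finitely many values.
\item If $\xi$ is regular for $g$ and $\xi^g$ is regular for $h$, then $\lambda(gh,\xi)=\lambda(g,\xi)\lambda(h,\xi^g)$.
\item If $g\in H$, the class $\theta(g)$ of $\lambda(g,\xi)$ in $Q$ does not depend on the regular point $\xi$. The map $\theta:H\to Q$ is a homomorphism, and $\theta(A)=Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (2) follows from the product rule for sections and the self-similarity of $A$. In the same way, $\lambda(g^{-1},\xi^g)=\lambda(g,\xi)^{-1}$. The set of regular points is open, and $\lambda(g,\cdot)$ is locally constant on it by definition. Hence it is enough to check (1) and (3) on the generators.

For each generator, the only point that can fail to be regular is $0^\omega$. The values of $\lambda$ are as follows:
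\begin{itemize}
\item for $g\in A$ and for $E(g)$, the only value is $\lambda(g)$;
\item for the elements of $\Alt(X)$ and $D(\Alt(X))$, the only value is $1$;
\item for $D(r)$ with $r\in R$, the values are $1$ and $\lambda(r)$, and both lie in $N$;
\item for $\delta(g)$ with $g\in A$, the values are $1$ and $\lambda(g)$.
\end{itemize}
This proves (1), and the first three items prove (3).
\end{proof}

\begin{Proposition}
\label{proposition: not branch}
If $Q\neq1$, then $G$ is not fractal, is not just-infinite and is not isomorphic to a branch group.
\end{Proposition}

\begin{proof}
Take $g\in A$ with $\theta(g)\neq1$. By Lemma \ref{lemma: cocycle}(3), we have $\delta(g)\notin H$. As $G^{(1)}\leq H$ by \eqref{equation: sections in H}, the group $G$ is not fractal.

Applying $\theta$ to each coordinate in \eqref{equation: sections in H}, we obtain a homomorphism $G\to Q\wr\Alt(X)$. It is surjective, since $G$ contains $\delta(A)$ and $\Alt(X)$. It is not injective, since its kernel contains $D(\Alt(X))$. So $G$ has a proper quotient containing $\SL_7(\ZZ)$. This quotient is neither finite nor virtually abelian, and we conclude by Lemma \ref{lemma: normal subgroups}, which holds for branch actions on any spherically homogeneous tree.
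\end{proof}

\begin{Proposition}
\label{proposition: no CSP}
If $Q\neq1$, then $G$ does not have the congruence subgroup property.
\end{Proposition}

\begin{proof}
Let $\chi:N\to\QQ$ be as in Proposition \ref{proposition: presentations}, and let $g\in\St_G(2)$. Suppose that $\xi\in01X^\omega$ and $\eta\in02X^\omega$ are regular for $g$. Since $g|_0\in H$, Lemma \ref{lemma: cocycle}(3) shows that $\lambda(g,\xi)\lambda(g,\eta)^{-1}\in N$. We may therefore define
$$e(g)=\int_{01X^\omega}\int_{02X^\omega}\chi\big(\lambda(g,\xi)\lambda(g,\eta)^{-1}\big)\,d\eta\,d\xi\ \in\RR,$$
where the uniform measure on each of the two cylinders is normalized to have mass $1$. The integral exists by Lemma \ref{lemma: cocycle}(1).

We claim that $e:\St_G(2)\to\RR$ is a homomorphism. For $g,h\in\St_G(2)$, put
$$\gamma_1=\lambda(g,\xi),\quad\gamma_2=\lambda(h,\xi^g),\quad\zeta_1=\lambda(g,\eta),\quad\zeta_2=\lambda(h,\eta^g).$$
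By Lemma \ref{lemma: cocycle}(2), the integrand of $e(gh)$ is, almost everywhere,
$$\chi(\gamma_1\gamma_2\zeta_2^{-1}\zeta_1^{-1})=\chi\big(\gamma_1(\gamma_2\zeta_2^{-1})\gamma_1^{-1}\big)+\chi(\gamma_1\zeta_1^{-1})=\chi(\gamma_2\zeta_2^{-1})+\chi(\gamma_1\zeta_1^{-1}).$$
The element $g$ preserves both cylinders and their measures. Integrating, we get $e(gh)=e(h)+e(g)$.

Since $\chi$ is non-zero and invariant, there is $r\in R_0$ with $\chi(r)\neq0$. The element $D(r)$ belongs to $\St_G(2)$, and its sections at $01$ and $02$ are $r$ and $1$. Hence $e(D(r))=\chi(r)\neq0$. The image of $e$ is thus a non-zero finitely generated subgroup of $\RR$, so $\St_G(2)$ has a subgroup $K$ of index $2$.

On the other hand, Proposition \ref{proposition: closure} shows that $\St_G(2)/\St_G(k)$ is perfect for all $k\geq2$, since all its composition factors are isomorphic to $\Alt(X)$. Therefore $K$ has finite index in $G$ and contains no level stabilizer.
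\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: groups}]
If $L_n=1$, then $Q=1$, and Proposition \ref{proposition: trivial case} gives alternative (1). If $L_n\neq1$, then $Q\neq1$, and Propositions \ref{proposition: not branch} and \ref{proposition: no CSP} give alternative (2). The set $\{n:L_n=1\}$ is not recursive by Theorem \ref{theorem: Collins Miller}. The closure of $G_n$ is determined by Proposition \ref{proposition: closure}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GNS} R.~I. Grigorchuk, V.~V. Nekrashevych and V.~I. Sushchanskii. Automata, dynamical systems, and groups. \emph{Proc. Steklov Inst. Math.}, 231:128--203, 2000.

\bibitem{Steinberg} B.~Steinberg. Testing spherical transitivity in iterated wreath products of cyclic groups. Preprint, 2006.

\bibitem{BBSZ} I.~V. Bondarenko, N.~V. Bondarenko, S.~N. Sidki and F.~R. Zapata. On the conjugacy problem for finite-state automorphisms of regular rooted trees. \emph{Groups Geom. Dyn.}, 7:323--355, 2013.

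\bibitem{BondarenkoWachter} I.~Bondarenko and J.~Ph. W\"achter. On orbits and the finiteness of bounded automaton groups. \emph{Internat. J. Algebra Comput.}, 31:1177--1190, 2021.

\bibitem{SunicVentura} Z.~\v{S}uni\'c and E.~Ventura. The conjugacy problem in automaton groups is not solvable. \emph{J. Algebra}, 364:148--154, 2012.

\bibitem{Gillibert} P.~Gillibert. An automaton group with undecidable order and Engel problems. \emph{J. Algebra}, 497:363--392, 2018.

\bibitem{BartholdiMitrofanov} L.~Bartholdi and I.~Mitrofanov. The word and order problems for self-similar and automata groups. \emph{Groups Geom. Dyn.}, 14:705--728, 2020.

\bibitem{BSZ} L.~Bartholdi, O.~Siegenthaler and P.~Zalesskii. The congruence subgroup problem for branch groups. \emph{Israel J. Math.}, 187:419--450, 2012.

\bibitem{Petschick} J.~M. Petschick. Only their cardinality can prevent groups from being quotients of weakly branch groups. arXiv:2610.21727, 2026.

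\bibitem{Radi} S.~Radi. A just-infinite iterated monodromy group without the congruence subgroup property. arXiv:2505.19649, 2025.

\bibitem{BrunnerSidki} A.~M. Brunner and S.~Sidki. The generation of $\GL(n,\ZZ)$ by finite state automata. \emph{Internat. J. Algebra Comput.}, 8:127--139, 1998.

\bibitem{Neumann} P.~M. Neumann. Some questions of Edjvet and Pride about infinite groups. \emph{Illinois J. Math.}, 30:301--316, 1986.

\bibitem{Mihailova} K.~A. Mihailova. The occurrence problem for direct products of groups. \emph{Dokl. Akad. Nauk SSSR}, 119:1103--1105, 1958.

\bibitem{Grigorchuk} R.~I. Grigorchuk. Just infinite branch groups. In \emph{New horizons in pro-$p$ groups}, Progr. Math. 184, pages 121--179. Birkh\"auser, 2000.

\bibitem{Minsky} M.~L. Minsky. \emph{Computation: finite and infinite machines}. Prentice-Hall, 1967.

\bibitem{CollinsMiller} D.~J. Collins and C.~F. Miller III. The word problem in groups of cohomological dimension 2. In \emph{Groups St Andrews 1997 in Bath, I}, London Math. Soc. Lecture Note Ser. 260, pages 211--218. Cambridge University Press, 1999.

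\bibitem{BridsonWilton} M.~R. Bridson and H.~Wilton. On the difficulty of presenting finitely presentable groups. \emph{Groups Geom. Dyn.}, 5:301--325, 2011.

\end{thebibliography}

\end{document}
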